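\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the curvature of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-th curvature set of a metric space, in the sense of Gromov, is the set of distance matrices of its $k$-tuples of points. The second curvature set determines the diameter and the fourth determines the hyperbolicity. We find the scaling limits of all curvature sets of the binomial random graph, from the edge of the critical window up to average degree $n^{o(1)}$, and of random regular graphs. The limits form an explicit one-parameter family, and the convergence holds simultaneously along the random graph process. In particular, the hyperbolicity at $p=(1+\eps)/n$ is $(\frac23+o(1))\eps^{-1}\log(\eps^3n)$ when $\eps\to0$ and $\eps^3n\to\infty$. We then answer the questions of Mitsche and Pra{\l}at about the maximum of the hyperbolicity. It is attained in the critical window, it has a limit law on the scale $n^{1/3}$, and there may be any number of peaks.
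\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many notions of curvature are conditions on the distances between a few points. The best known one for graphs is due to Gromov~\cite{GromovHyp}. Four vertices of a connected graph $G$ can be split into two pairs in three ways, and each way gives a sum of two distances. The \textbf{hyperbolicity} $\delta_H(G)$ is the maximum, over all quadruples, of half the difference between the two largest sums. For a disconnected graph we take the maximum over the components.

Gromov also proposed to study all such conditions at once~\cite[Chapter~1]{GromovBook}. The $k$-th \textbf{curvature set} $K_k(G)$ consists of the matrices $(\dist(x_i,x_j))_{i,j\le k}$, where $x_1,\ldots,x_k$ are vertices of one component, not necessarily distinct. These sets record which finite metric spaces occur in $G$, and hence which metric inequalities hold there.

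For random graphs the case $k=2$, that is, the diameter, is well understood. For constant average degree it was found in~\cite{BJR,FR}. Riordan and Wormald~\cite{RW} and Ding, Kim, Lubetzky and Peres~\cite{DKLP} went down to the critical window, and {\L}uczak and Seierstad~\cite{LS} gave bounds, up to a constant factor, that hold along the random graph process. For $k=4$, Mitsche and Pra{\l}at~\cite{MP} computed the hyperbolicity for most average degrees above $\log^5n/(\log\log n)^2$, where it is essentially half the diameter. For constant average degree greater than one it is unbounded~\cite{NST}, and Li and Shi~\cite{LiShi} found geodesic cycles of about twice the typical distance. (A cycle is \textbf{geodesic} if it is isometrically embedded.) Almost geodesic cycles in random regular graphs were studied in~\cite{BHOPW}, the hyperbolicity of expanders in~\cite{Benjamini,Malyshev}, and averaged versions of hyperbolicity in~\cite{GY}. At the end of~\cite{MP} it is asked for which $p$ the hyperbolicity is largest, how large it is there, and whether it has one peak or several.

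\bigskip

We work with the \textbf{random graph process}. Give the pairs of elements of $[n]$ independent uniform labels from $[0,1]$, and let $G_d$ consist of the pairs with label at most $d/n$. Thus $G_d$ is the binomial random graph $\mathcal G(n,p)$ with $p=d/n$. We write \textbf{a.a.s.}\ for ``with probability tending to one as $n\to\infty$''. Logarithms are natural, and $\omega=\omega(n)$ is an arbitrary function tending to infinity.

For $d>1$ let $d_*<1$ satisfy $d_*e^{-d_*}=de^{-d}$, and let $\beta=\beta(d)=d-d_*=\log(d/d_*)$. Then $\beta=d(1-e^{-\beta})$, and $e^{-\beta}$ is the extinction probability of the branching process with $\mathrm{Poisson}(d)$ offspring. Put
\[
\eta=\min\{d-1,1\},\qquad N=\eta^3n,\qquad L=\frac{\log N}{\log d},\qquad \kappa=\frac{\beta}{\log d}.
\]
Our unit of length is $L$, the typical distance in the giant component. Since $dd_*<1$, we have $\kappa>2$. Moreover, $\kappa\to2$ as $d\to1$ and $\kappa\to\infty$ as $d\to\infty$.

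We now describe the limits. A \textbf{metric graph} $\Gamma$ is a finite connected multigraph whose edges are intervals of positive length. A \textbf{piece} of $\Gamma$ is a non-empty connected union $F$ of finitely many closed intervals or points. We write $|F|$ for its total length and $\chi(F)$ for its Euler characteristic (the number of vertices minus the number of edges).

\begin{definition}\label{def:adm}
Let $\kappa\in[2,\infty]$, let $\Gamma$ be a metric graph, and let $A\subseteq\Gamma$ be closed. The pair $(\Gamma,A)$ is \textbf{$\kappa$-admissible} if every piece $F$ satisfies
\[
w(F):=\chi(F)+|F|-\kappa\,|F\setminus A|\ \ge\ 0,
\]
where $\infty\cdot0=0$. Let $r(x)=\dist_\Gamma(x,A)$, which is infinite if $A=\emptyset$, and let
\[
\rho(x,y)=\min\{\dist_\Gamma(x,y),\ r(x)+1+r(y)\}.
\]
We define $\K_k(\kappa)$ to be the closure of the set of all matrices $(\rho(x_i,x_j))_{i,j\le k}$, where $(\Gamma,A)$ is $\kappa$-admissible and $x_1,\ldots,x_k\in\Gamma$.
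\end{definition}

In an admissible pair, an arc that avoids $A$ has length at most $1/(\kappa-1)$. Hence $\K_k(\kappa)$ is compact. One should think of $A$ as the part of $\Gamma$ that is attached to the bulk of the giant component, and of $N^{w(F)}$ as the expected number of essentially different copies of $F$. Our main result is that these first moment conditions are the only restrictions on the geometry.

\begin{theorem}\label{thm:main}
Fix $k\ge2$. A.a.s., uniformly over all $d$ with
\begin{equation}\label{eq:range}
1+\omega n^{-1/3}\le d\le n^{1/\omega},
\end{equation}
the Hausdorff distance between $L^{-1}K_k(G_d)$ and $\K_k(\kappa)$ is $o(1)$.

If $G$ is a random $\Delta$-regular graph, with $\Delta\ge3$ fixed, then a.a.s.\ the Hausdorff distance between $(\log_{\Delta-1}n)^{-1}K_k(G)$ and $\K_k(\infty)$ is $o(1)$.
\end{theorem}

So all barely supercritical random graphs have the same limiting geometry, and so do all random regular graphs of fixed degree. The largest entry in $\K_2(\kappa)$ is $1+2/(\kappa-1)$, which recovers the leading term of the diameter from~\cite{RW}. Other invariants likewise become deterministic optimization problems. We solve two of them.

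\begin{theorem}\label{thm:hyp}
A.a.s., uniformly over all $d$ in the range~\eqref{eq:range},
\[
\delta_H(G_d)=\Big(\frac{\kappa}{2\kappa-1}+o(1)\Big)L,
\]
and the longest geodesic cycle of $G_d$ has length $(2+o(1))L$. In particular, if $\eps\to0$ and $\eps^3n\to\infty$, then a.a.s.
\[
\delta_H(G_{1+\eps})=\Big(\frac23+o(1)\Big)\frac{\log(\eps^3n)}{\eps}.
\]
\end{theorem}

For bounded $d$, the hyperbolicity is therefore neither half the diameter nor a quarter of the longest geodesic cycle. The uniformity in Theorem~\ref{thm:hyp} allows us to follow the hyperbolicity through the whole process and to answer the questions from~\cite{MP}.

\begin{theorem}\label{thm:process}
The hyperbolicity of the random graph process has the following properties.
\begin{itemize}
\item[(i)] Let $\eps\to0$ and $\eps^3n\to\infty$. A.a.s.\ $\delta_H(G_d)$ is non-decreasing for $d\le1-\eps$. For every $x>0$,
\[
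\Prob\big(4\eps\,\delta_H(G_{1-\eps})\le x\big)\to\exp\Big(-\int_x^\infty\frac{e^{-t}}{2t}\,dt\Big).
\]
\item[(ii)] The random variable $n^{-1/3}\max_d\delta_H(G_d)$ converges in distribution to an almost surely positive and finite limit. A.a.s.\ every maximizer satisfies $|d-1|\le\omega n^{-1/3}$.
\item[(iii)] A.a.s.\ $\delta_H(G_{d'})\le(1+o(1))\delta_H(G_d)$ for all $d\le d'$ in the range~\eqref{eq:range}.
\item[(iv)] For every fixed $m$, with probability bounded away from zero there are $d_1<\cdots<d_{2m+1}$ such that $\delta_H(G_{d_i})\ge49n^{1/3}$ for even $i$ and $\delta_H(G_{d_i})\le28n^{1/3}$ for odd $i$.
\end{itemize}
\end{theorem}

\textbf{Remark.} That large distances come from vertices whose neighbourhoods start growing late is the central idea of the work on the diameter~\cite{BJR,DKLP,FR,RW}. Imposing a first moment condition on every piece is modelled on the threshold for small subgraphs~\cite[Chapter~3]{JLR}, and the sparsity of small subgraphs has been used to study the geometry of random regular graphs in~\cite{MN}. Here the two effects compete, because a long cycle can pay for several late vertices at once. The cycle statistics behind Theorem~\ref{thm:process}(i) are classical~\cite{Luczak}, and part~(ii) also relies on the known description of the critical window~\cite{ABG1,ABG2,Aldous}.

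\section{Preliminaries}\label{sec:prel}

We begin with three lemmas. We then state two technical theorems and deduce Theorems~\ref{thm:main} and~\ref{thm:hyp} from them.

\begin{lemma}\label{lem:cycle}
Suppose that $\delta=\delta_H(G)>0$. Then $G$ contains a cycle $C$ made of four geodesics $x_1x_2$, $x_2x_3$, $x_3x_4$, $x_4x_1$, each of length at least $\delta$, such that $x_1,\ldots,x_4$ attain the hyperbolicity and
\[
2\delta\le\dist(x_1,x_3)+\dist(x_2,x_4)-|C|/2 .
\]
In particular, $\delta_H(G)$ is at most a quarter of the length of a longest cycle, and it equals the hyperbolicity of the $2$-core of $G$.
\end{lemma}

\begin{proof}
Write $d_{ij}=\dist(x_i,x_j)$. Among the quadruples with
\[
d_{13}+d_{24}-\max\{d_{12}+d_{34},\,d_{23}+d_{41}\}=2\delta,
\]
choose one that minimizes $d_{12}+d_{23}+d_{34}+d_{41}$, and fix geodesics for the four sides. If two opposite sides met, their total length would be at least $d_{13}+d_{24}$, which is impossible. Suppose that the two sides at $x_1$ share a vertex $y\ne x_1$. Replacing $x_1$ by $y$ decreases both sums in the maximum by $\dist(x_1,y)$, and it decreases $d_{13}$ by at most this amount. This contradicts the choice of the quadruple. The other corners are symmetric, so the sides form a cycle. Finally, $d_{13}+d_{24}\le2d_{12}+d_{23}+d_{41}$ gives $d_{12}\ge\delta$, and similarly for the other sides.
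\end{proof}

\begin{lemma}\label{lem:arm}
Let $0<\eta\le1$ and $d\le1+O(\eta)$. The probability that a given vertex of $G_d$ is an end of a path of length $\lceil1/\eta\rceil$ is $O(\eta)$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small and $d\ge1$. Let $q_t$ be the probability that the branching process with $\mathrm{Bin}(n,d/n)$ offspring reaches generation $t$. Then $q_{t+1}\le dq_t-(dq_t)^2/4$, so $1/q_{t+1}\ge1/(dq_t)+1/4$. For $t=\lceil1/\eta\rceil$ we have $d^t=O(1)$, and hence $1/q_t=\Omega(t)$.
\end{proof}

For $S\subseteq V\subseteq[n]$, let $C(S,V)$ be the set of vertices outside $V$ that can be reached from $S$ by a path with only its first vertex in $V$. We call $S$ \textbf{$J$-bare in $V$} if $|C(S,V)|\le J$ and the edges meeting $C(S,V)$ form a forest in which each tree has exactly one vertex in $V$. Neither notion depends on the pairs inside $V$.

\begin{lemma}\label{lem:bare}
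Let $d=O(1)$, $|S|=m\ge1$ and $|V|=v\le J\le n/10$. Let $Y$ be the total number of descendants of $m$ ancestors in the $\mathrm{Poisson}(d)$ branching process. The following hold in $G_d$.
\begin{itemize}
\item[(i)] The probability that $S$ is $J$-bare in $V$ is
\[
\Prob(Y\le J)\exp\Big(O\Big(\frac{|d-1|J^2}{n}+\frac{vJ}{n}+\frac{J^3}{n^2}\Big)\Big).
\]
\item[(ii)] If $d'=d(1-3J/n)>1$, then $\Prob(|C(S,V)|\le2J)\le e^{-\beta(d')m}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p=d/n$ and $j\le J$. By Cayley's formula for rooted forests, the probability that $S$ is bare and $|C(S,V)|=j$ equals
\[
\binom{n-v}{j}m(m+j)^{j-1}p^j(1-p)^{j(n-j)+\binom j2-j+m(n-v-j)} .
\]
Also $\Prob(Y=j)=m(m+j)^{j-1}d^je^{-d(m+j)}/j!$. The logarithm of the ratio of the two expressions is $(d-1)j^2/(2n)+O(vJ/n+J^3/n^2)$, which gives (i).

Until more than $2J$ vertices have been found, the exploration of $C(S,V)$ dominates a branching process with $m$ ancestors and $\mathrm{Bin}(n-3J,p)$ offspring. The extinction probability of this process is at most that of the Poisson process with the same mean. This gives (ii).
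\end{proof}

\bigskip

A sequence $d=d(n)>1$, where $n$ may run through a subsequence of the integers, is \textbf{regular} if $N\to\infty$, $L\to\infty$ and $\kappa\to\kappa_0$ for some $\kappa_0\in[2,\infty]$. For such a sequence put
\[
d_\pm=d\,e^{\pm1/L}=d^{\,1\pm1/\log N}\qquad\text{and}\qquad h=\lceil1/\eta\rceil .
\]
We have
\begin{equation}\label{eq:scales}
h=o(L),\qquad L=O(h\log N),\qquad d^{\,h}=N^{o(1)},\qquad L^3/n=N^{-1+o(1)} .
\end{equation}
Replacing $d$ by any value in $[d_-,d_+]$ changes $\eta$, $N$ and $L$ by factors $1+o(1)$, and it does not change $\kappa_0$. An event holds \textbf{with polynomial probability} (\textbf{w.p.p.}) if it fails with probability $O(N^{-c})$ for some constant $c>0$.

Call a graph $G$ \textbf{$(L,\kappa',\xi)$-sparse} if there is a set $W\subseteq V(G)$ with the following two properties.
\begin{itemize}
\item[(S1)] Any two vertices of $W$ are at distance at most $(1+\xi)L$.
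\item[(S2)] Let $H\subseteq G$ be connected, have at most $L/\xi$ edges, and be a subdivision of a multigraph with at most $1/\xi$ edges. Let $S\subseteq V(H)\setminus W$ be the vertex set of a union of at most $1/\xi$ paths of $H$. Then
\begin{equation}\label{eq:S2}
\chi(H)+\frac{e(H)-\kappa'|S|}{L}\ge-\xi .
\end{equation}
\end{itemize}

\begin{theorem}\label{thm:upper}
Let $d$ be a regular sequence, and fix $\xi>0$ and $0<\kappa'<\kappa_0$. W.p.p.\ every graph $G$ with $G_d\subseteq G\subseteq G_{d_+}$ is $(L,\kappa',\xi)$-sparse.
\end{theorem}

An \textbf{$H$-path} is a path of positive length that has its two ends, but no other vertex and no edge, in the subgraph $H$.

\begin{theorem}\label{thm:lower}
Let $d$ be a regular sequence and fix $\xi>0$. Let $\Gamma$ be a metric graph of maximum degree at most three, and let $A$ be a union of closed edges of $\Gamma$. Suppose that $w(F)\ge\xi$ for every piece $F$, where $w$ is computed with $\kappa_0$. Then w.p.p.\ $G_d$ contains a subdivision $H$ of $\Gamma$ such that
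\begin{itemize}
\item[(i)] each edge $e$ of $\Gamma$ becomes a path of length $|e|L+O(h)$;
\item[(ii)] every $H$-path in $G_{d_+}$ has length more than $(1-\xi)L$, and both of its ends lie in the part of $H$ that corresponds to $A$.
\end{itemize}
\end{theorem}

These theorems are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. The next lemma connects sparse graphs with admissible pairs.

\begin{lemma}\label{lem:limit}
Let $G^j$ be $(L_j,\kappa_j,\xi_j)$-sparse, where $L_j\to\infty$, $\xi_j\to0$ and $\kappa_j\to\kappa_0\in[2,\infty]$. Then all finite distances in $G^j$ are $O(L_j)$.

Moreover, let $H_j\subseteq G^j$ be connected subdivisions of multigraphs of bounded size, with $e(H_j)=O(L_j)$. Along a subsequence, $H_j/L_j$ converges to a metric graph $\Gamma$, and there is a set $A$ such that $(\Gamma,A)$ is $\kappa_0$-admissible and
\begin{equation}\label{eq:limit}
\limsup_j\ \dist_{G^j}(x_j,y_j)/L_j\le\rho(x,y)
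\end{equation}
whenever vertices $x_j,y_j$ of $H_j$ converge to $x,y\in\Gamma$.
\end{lemma}

\begin{proof}
Let $W_j$ witness that $G^j$ is sparse. By (S2), for large $j$ every path of length $\lceil2L_j\rceil$ meets $W_j$. Together with (S1), this shows that geodesics have length at most $6L_j$.

Pass to a subsequence in which all $H_j$ subdivide the same multigraph and the rescaled length of each of its edges converges. Contract the edges of limiting length zero to obtain $\Gamma$. Let $\pi_j\colon H_j\to\Gamma$ be the natural map, linear on each edge. It changes rescaled distances by $o(1)$, and convergence of vertices is understood through it. Passing to a further subsequence, either the sets $\pi_j(W_j\cap V(H_j))$ are all empty, and we put $A=\emptyset$, or they converge in the Hausdorff metric to a closed set $A$. Now \eqref{eq:limit} follows from (S1) and the triangle inequality.

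Let $F$ be a piece of positive length, and let $I\subseteq F\setminus A$ be a finite union of closed intervals inside open edges. After rounding to vertices, $\pi_j^{-1}(F)$ is a connected subgraph with $(|F|+o(1))L_j$ edges and Euler characteristic at most $\chi(F)$. For large $j$ the set $\pi_j^{-1}(I)$ avoids $W_j$. So (S2) gives $\chi(F)+|F|-\kappa_0|I|\ge0$. Taking the supremum over $I$ gives $w(F)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $G_d$]
Fix $\tau>0$. We first take a regular sequence and show that w.p.p.\ $L^{-1}K_k(G)$ is within $\tau$ of $\K_k(\kappa_0)$ for every $G$ with $G_d\subseteq G\subseteq G_{d_+}$.

\smallskip\noindent\textbf{Step 1: every matrix of $G$ is close to $\K_k(\kappa_0)$.}
By Theorem~\ref{thm:upper}, it suffices to prove this for all $(L,\kappa',\xi)$-sparse graphs with $L$ large, for some $\xi>0$ and $\kappa'<\kappa_0$. If there were no such $\xi$ and $\kappa'$, we would obtain graphs $G^j$ as in Lemma~\ref{lem:limit}, with $k$-tuples whose rescaled matrices stay away from $\K_k(\kappa_0)$.

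Join each two points of the tuple by a geodesic, breaking ties by a small generic perturbation of the edge lengths. Any two of these geodesics are disjoint or meet in a path. So their union $H_j$ subdivides a multigraph whose size is bounded in terms of $k$. Apply Lemma~\ref{lem:limit}, and pass to a subsequence along which the tuples converge. Their distances are the same in $H_j$ as in $G^j$, so the rescaled distances converge to the values of $\dist_\Gamma$. By~\eqref{eq:limit} these equal the values of $\rho$. The limit therefore lies in $\K_k(\kappa_0)$, a contradiction.

\smallskip\noindent\textbf{Step 2: every matrix of $\K_k(\kappa_0)$ is close to one of $G$.}
By compactness it suffices to treat one admissible pair $(\Gamma,A)$ with marked points $x_1,\ldots,x_k$. We may assume that $\Gamma$ is not a point. Take constants $0<\zeta'\ll\zeta\ll\tau$ and modify the pair as follows.
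\begin{enumerate}
\item Replace $A$ by its closed $\zeta$-neighbourhood. This does not decrease $w$. After subdividing, $A$ is a union of closed edges and the marked points are vertices.
\item If $A\ne\emptyset$, then for each $i<j$ join a point of $A$ nearest to $x_i$ to a point of $A$ nearest to $x_j$ by a new edge of length one, and add this edge to $A$. Such an edge contributes $-1$ to $\chi$ and $+1$ to the length, and $w$ is additive over disjoint pieces. So the pair remains admissible. Now $\dist_\Gamma=\rho$ on the marked points.
\item Multiply the lengths of the edges in $A$ by $1+\zeta$, and the other lengths by $1-\zeta$. This increases each $w(F)$ by at least $\zeta|F|$. Sufficiently short pieces are trees and have $w\ge1/2$. Hence $w$ is now bounded away from zero.
\item Replace each vertex of degree more than three by a tree with edges of length $\zeta'$, so that the maximum degree becomes three. Put the new edges in $A$ if and only if $\kappa_0=\infty$. The image of a piece under the contraction of these trees has no larger Euler characteristic, so $w$ is still bounded away from zero.
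\end{enumerate}
In the final pair, $\dist_\Gamma(x_i,x_j)$ is within $\tau/4$ of the original $\rho(x_i,x_j)$, and it is at most $r(x_i)+1+r(x_j)+\tau/4$. Apply Theorem~\ref{thm:lower} with a small $\xi<\tau/4$. A path of $G$ between the copies of $x_i$ and $x_j$ either stays in $H$ or contains an $H$-path. In the second case its length is at least $(r(x_i)+1-\xi+r(x_j)-o(1))L$. So the distance in $G$, divided by $L$, is within $\tau$ of the required value.

\smallskip\noindent\textbf{Step 3: uniformity.}
We first note that $\K_k$ is continuous on $[2,\infty]$. Let $\kappa_j\to\kappa_0$. Each $\kappa_j$ is the limit of $\kappa$ along some regular sequence. By Steps 1 and 2 and a diagonal choice, there is a regular sequence with limit $\kappa_0$ whose $j$-th rescaled curvature set is within $1/j$ of $\K_k(\kappa_j)$ with probability at least $1/2$. The same sets converge in probability to $\K_k(\kappa_0)$. Hence $\K_k(\kappa_j)\to\K_k(\kappa_0)$.

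Call $d$ \emph{bad} if for some $d'\in[d,d_+]$ the set $L(d')^{-1}K_k(G_{d'})$ is not within $2\tau$ of $\K_k(\kappa(d'))$. For large $n$, every $d$ in the range~\eqref{eq:range} is bad with probability at most $\log^{-3}N$. Indeed, a sequence of exceptions would have a regular subsequence, contrary to Steps 1 and 2.

Cover the range by consecutive intervals $[d,d_+]$. Each interval multiplies $\log d$ by $1+1/\log N$. So $O(j)$ of them have $d\le2$ and $j\le\log N<j+1$, and $O(\log n\log\log n)$ of them have $d>2$. The smallest value of $N$ in the range tends to infinity, so the union bound completes the proof.
\end{proof}

Random regular graphs are treated at the end of Section~\ref{sec:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
As in Step 3, it suffices to prove the estimates w.p.p.\ for a regular sequence and all $G$ between $G_d$ and $G_{d_+}$, up to an arbitrarily small constant multiple of $L$. Put $\delta_0=\kappa_0/(2\kappa_0-1)$, with $\delta_0=1/2$ if $\kappa_0=\infty$.

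We start with the lower bounds. Let $\Gamma$ be a circle of length $4\delta_0$ with four equally spaced points. Let $A$ be the complement of the open arcs of radius $a=\delta_0-1/2$ around these points. If $\kappa_0=\infty$, then $A=\Gamma$ and the pair is admissible. Otherwise $\delta_0=2\kappa_0a$, so $w(\Gamma)=0$, and extending an arc by a quarter of the circle does not change its weight. Hence every arc has weight at least $1-2a(\kappa_0-1)>0$, and again the pair is admissible. Consecutive marked points have $\rho=\delta_0$ and opposite ones have $\rho=2\delta_0$. By Step 2, $\delta_H(G)\ge(\delta_0-\tau)L$ for any fixed $\tau>0$. Next, apply Theorem~\ref{thm:lower} to a circle $\Gamma=A$ of length $2-3\xi$. Every $H$-path is longer than half of $H$, so $H$ is a geodesic cycle.

For the upper bounds, as in Step 1, it suffices to consider graphs $G^j$ as in Lemma~\ref{lem:limit}. Suppose that $\delta_H(G^j)/L_j\to\delta>1/2$. The cycles from Lemma~\ref{lem:cycle} yield an admissible pair $(\Gamma,A)$, where $\Gamma$ is a circle divided by points $x_1,\ldots,x_4$ into four sides of length at least $\delta$. Since $w(\Gamma)\ge0$, the set $A$ is non-empty. Put $\sigma=\sum_ir(x_i)$. By~\eqref{eq:limit},
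\begin{equation}\label{eq:four}
2\delta\le2+\sigma-|\Gamma|/2 .
\end{equation}
We claim that the part of the side $x_ix_{i+1}$ outside $A$ has length at least $r(x_i)+r(x_{i+1})$. This is clear if the side meets $A$. If it does not, it lies in an open arc that avoids $A$ and has length at least $\delta+r(x_i)+r(x_{i+1})$. Such an arc has length at most $1/(\kappa_0-1)\le1$. So $r(x_i)+r(x_{i+1})\le1-\delta<\delta$, and the claim holds again.

Therefore $|\Gamma\setminus A|\ge2\sigma$, and $w(\Gamma)\ge0$ gives $\sigma\le|\Gamma|/(2\kappa_0)$. Substituting this and $|\Gamma|\ge4\delta$ into~\eqref{eq:four}, we get $2\delta\le2-2\delta(1-1/\kappa_0)$, that is, $\delta\le\delta_0$.

Finally, geodesic cycles of $G^j$ yield an admissible circle on which $\rho=\dist_\Gamma$. Suppose that its length is $2+2s$ with $s>0$. The set $A$ is non-empty and has diameter at most one. So it is at distance at least $s$ from its antipodal image, and hence $2|A|+2s\le2+2s$. It follows that $|\Gamma\setminus A|\ge1+2s$ and $w(\Gamma)\le-2s$, a contradiction.
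\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We may assume that $\xi<1/2$. Put
\[
\alpha=\xi/5,\qquad R=\lfloor(1/2+2\alpha)L\rfloor,\qquad Q=\lceil N^{1/2+\alpha}\eta^{-2}\rceil .
\]
A vertex is \textbf{fast} if its ball of radius $R$ in $G_{d_-}$ has at least $Q$ vertices, and \textbf{slow} otherwise. We take $W$ to be the set of fast vertices. It suffices to prove (S1) in $G_d$ and (S2) in $G_{d_+}$. Note that $N$ may grow arbitrarily slowly, so no union bound may lose a power of $n$ or of $1/\eta$.

\begin{lemma}\label{lem:fast}
W.p.p.\ any two fast vertices are at distance at most $(1+\xi)L$ in $G_d$.
\end{lemma}

\begin{proof}
Expose $G_{d_-}$, and choose a maximal set $U$ of fast vertices at pairwise distances more than $6h$ in this graph. We claim that $\E|U|=O(N)$.

The expected number of ordered pairs of vertices within distance $6h$ is at most $nhN^{o(1)}$. So the expected number of components with at least $Q$ vertices and diameter at most $6h$ is at most $nhN^{o(1)}/Q^2=o(1)$. Each of them contains at most one vertex of $U$. Every other vertex of $U$ starts a geodesic of length $3h$, and these geodesics are disjoint. Each contains at least $h$ vertices that start two edge-disjoint paths of length $h$. By Lemma~\ref{lem:arm} (the bound being trivial if $\eta=1$) and the van den Berg--Kesten inequality, the expected number of such vertices is $O(\eta^2n)$. The claim follows, and so w.p.p.\ $|U|\le N^2$.

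Now expose the remaining edges of $G_d$. We have $d-d_-=\Omega(\eta/\log N)$. If the balls of radius $R$ around two vertices of $U$ are disjoint, then the probability that no edge joins them is at most
\[
\exp\big(-Q^2(d-d_-)/n\big)\le\exp\big(-N^{2\alpha-o(1)}\big).
\]
Thus w.p.p.\ any two fast vertices are within distance $2R+12h+1\le(1+\xi)L$.
\end{proof}

The next lemma gives the price of being slow. Put $Q'=\lceil Q\log^2N\rceil$.

\begin{lemma}\label{lem:slow}
Let $S\subseteq V\subseteq[n]$ with $|V|=O(L)$. Consider the vertices of $G_{d_-}$ outside $V$ that can be reached from $S$ by a path of length at most $R-h$ with only its first vertex in $V$. For large $n$, the probability that there are fewer than $Q'$ of them is at most $eN^{-\kappa'|S|/L}$.
\end{lemma}

\begin{proof}
Until $Q'$ vertices have been found, breadth-first search from $S$ dominates a branching process with $|S|$ ancestors and $\mathrm{Bin}(n-|V|-Q',d_-/n)$ offspring. Let $d'$ be the offspring mean and let $\beta'=\beta(d')$. Since $Q'/n=o(\eta)$, we have $\log d'\sim\log d$ and $\beta'/\log d\to\kappa_0$.

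Let $Y_j$ be the total size of generations $1,\ldots,j$, and let $\theta=1/Q'$. By induction, $\E e^{-\theta Y_j}\le e^{-\theta_j|S|}$, where
\[
\theta_0=0,\qquad\theta_{j+1}=d'\big(1-e^{-\theta-\theta_j}\big).
\]
Hence $\Prob(Y_j<Q')\le e^{1-\theta_j|S|}$. Since $\log d=(\log N)/L$, it remains to show that $\theta_{R-h}\ge\kappa'\log d$. The sequence $\theta_j$ is increasing.

Fix a small constant $a>0$. As long as $\theta+\theta_j\le a\eta$, we have $\theta_{j+1}\ge d^{1-2a}(\theta+\theta_j)$. So during this phase, for $j\ge h$,
\[
\theta_j\ge\theta h\,d^{(1-2a)(j-h)}=\eta N^{-1/2-\alpha-o(1)}d^{(1-2a)j}.
\]
If $a$ is small enough, it follows that $\theta_j\ge a\eta/2$ for some $j\le(1/2+3\alpha/2)L$. At that point at least $\alpha L/3$ steps remain, and $L/h\to\infty$.

Put $g(x)=(1-e^{-x})/x$. Then $d'g(\beta')=1$, and $(\log g)'(x)\le-1/(x+2)$. So, as long as $\theta_j\le(1-a)\beta'$,
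\[
\frac{\theta_{j+1}}{\theta_j}\ge\frac{g(\theta_j)}{g(\beta')}\ge\exp\Big(\frac{a\beta'}{\beta'+2}\Big)=\exp(\Omega(\eta)).
\]
If $\kappa_0<\infty$, then $d$ is bounded and $\beta'=O(\eta)$. After $O(h)$ further steps we have $\theta_j\ge(1-a)\beta'$, which exceeds $\kappa'\log d$ for small $a$. If $\kappa_0=\infty$, then $d\to\infty$. After $O(1)$ further steps we have $\theta_j\ge1$, and then $\theta_{j+1}\ge d'/2\ge\kappa'\log d$.
\end{proof}

\begin{lemma}\label{lem:first}
W.p.p.\ {\rm(S2)} holds in $G_{d_+}$.
\end{lemma}

\begin{proof}
A \emph{chain} of a graph is a maximal path, possibly closed, whose inner vertices have degree two. Cut each chain, by some fixed rule, into $O(\log N)$ blocks of at most $h$ consecutive vertices. Call a connected subgraph $H'\subseteq G_{d_+}$, of the size and type allowed in (S2), a \emph{witness} if it has the following properties.
\begin{itemize}
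\item[(a)] There is a set $S'$ of slow vertices, made of a bounded number of runs of consecutive blocks, with $\chi(H')+(e(H')-\kappa'|S'|)/L\le-\xi/2$.
\item[(b)] The leaves of $H'$ start disjoint paths of length $h$ that are otherwise outside $H'$.
\end{itemize}

Suppose that $(H,S)$ violates~\eqref{eq:S2}. Repeatedly delete pendant chains of length less than $5h$. This preserves $\chi$ and removes $O(h)=o(L)$ vertices, so the result is not a single vertex. Suppose that it has $\ell$ leaves. At each leaf we may remove any number of edges between $h$ and $2h-1$, and the result is a witness. So a violation produces at least $h^\ell$ witnesses of one topological type with $\ell$ leaves. There are boundedly many types. By Markov's inequality, it suffices to show that the expected number of witnesses of a given type is at most $h^\ell N^{-\xi/2+o(1)}$.

Fix a subgraph $H'$ of the complete graph and one of the $N^{o(1)}$ candidates for $S'$, and condition on $H'\subseteq G_{d_+}$. Each edge of $H'$ is missing from $G_{d_-}$ independently with probability at most $2/L$. The probability that more than $\log N$ edges are missing is therefore smaller than any fixed power of $1/N$. If at most $\log N$ are missing, then $S'$ is covered by $O(\log N)$ paths of $G_{d_-}$ inside $S'$, each with at most $h$ vertices. If in addition all vertices of $S'$ are slow, then fewer than $Q'$ vertices are within distance $R-h$ of $S'$ in $G_{d_-}$. So the event of Lemma~\ref{lem:slow} occurs, with $V=V(H')$.

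That event is decreasing, while (b) is increasing, and neither depends on the labels of the edges of $H'$. By Lemma~\ref{lem:arm} and the van den Berg--Kesten inequality, (b) has probability $O(\eta^\ell)$. By Harris's inequality and the inequality in (a), the conditional probability that $H'$ is a witness is at most
\[
\eta^\ell N^{-\chi-e(H')/L-\xi/2+o(1)},\qquad\text{where }\chi=\chi(H').
\]

Suppose that the type is not a cycle, and that it has $c$ chains and $b$ vertices of degree at least three. Then $2c\ge3b+\ell$ and $\chi=b+\ell-c$, so $2\ell-c\ge3\chi$. There are $O(L^c)$ choices for the lengths of the chains. For each choice, the expected number of copies in $G_{d_+}$ is at most $n^\chi d_+^{\,e(H')}=O(n^\chi N^{e(H')/L})$. So the expected number of witnesses is at most
\[
\eta^{\ell-c}(n/N)^{\chi}N^{-\xi/2+o(1)}=\eta^{-\ell}\,\eta^{2\ell-c-3\chi}N^{-\xi/2+o(1)}\le h^\ell N^{-\xi/2+o(1)} .
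\]
If the type is a cycle, then (a) forces its length $j$ to be $\Theta(L)$. The expected number of cycles of length $j$ is at most $d_+^{\,j}/j$. Summing over $j$ gives the same bound, with $\ell=0$.
\end{proof}

Lemmas~\ref{lem:fast} and~\ref{lem:first} prove Theorem~\ref{thm:upper}.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We use the second moment method. Near the critical window, a subdivision with exactly prescribed lengths is in general unlikely to exist, so we let the lengths vary. A \textbf{copy} $H$ is obtained by choosing, for each edge $e$ of $\Gamma$, one of the $h$ lengths $\lceil|e|L\rceil,\ldots,\lceil|e|L\rceil+h-1$, and then mapping the vertices of the resulting subdivision injectively into $[n]$. Let $S_H$ be the set of vertices of $H$ outside the part that corresponds to $A$.

Put $J=\lceil N^{1/4}\eta^{-2}\rceil$ and $\beta_+=\beta(d_+)$. Let $X_H$ be the indicator of the event that $H\subseteq G_d$ and that, in $G_{d_+}$, the set $S_H$ is $J$-bare in $V(H)$. Let $X=\sum_HX_H$. In this section $a\approx b$ means that $a=(1+O(N^{-c}))b$ for some constant $c>0$.

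If $\kappa_0=\infty$, then $S_H$ is empty and bareness is automatic. Otherwise $d$ is bounded and Lemma~\ref{lem:bare} applies. Conditioned on extinction, the variable $Y$ in that lemma has mean $O(L/\eta)=JN^{-1/4+o(1)}$, and the error term in part (i) is $O(N^{-1/2})$. So in all cases
\begin{equation}\label{eq:one}
\E X_H\approx(d/n)^{e(H)}e^{-\beta_+|S_H|}.
\end{equation}
If $X_H=X_{H'}=1$, then $|C(S_H\cup S_{H'},V(H\cup H'))|\le2J$. The function $\beta$ has bounded derivative on $(1,\infty)$, and $LJ/n=N^{-3/4+o(1)}$. Hence Lemma~\ref{lem:bare}(ii) gives
\begin{equation}\label{eq:two}
\E X_HX_{H'}\le(1+O(N^{-1/2}))\,(d/n)^{e(H\cup H')}e^{-\beta_+|S_H\cup S_{H'}|}.
\end{equation}

\begin{lemma}\label{lem:second}
$\E X^2\approx(\E X)^2$.
\end{lemma}

\begin{proof}
Let $H$ and $H'$ be independent random copies, each chosen with probability proportional to the right-hand side of~\eqref{eq:one}. Given the lengths, the two injections are uniform. Since $L^2/n=o(1)$, and since $h\log d$ and $h\beta_+$ are bounded when $h>1$, the distribution of the lengths is within a constant factor of uniform. By~\eqref{eq:one} and~\eqref{eq:two}, it suffices to prove that
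\begin{equation}\label{eq:overlap}
\E\Big[(n/d)^{e(H\cap H')}e^{\beta_+|S_H\cap S_{H'}|}\Big]\le1+N^{-\xi+o(1)} .
\end{equation}

Condition on the lengths. An \emph{identification} is an isomorphism between a subgraph $F$ of the first subdivision and a subgraph of the second. The two injections agree along a given identification with probability $(1+O(L^2/n))n^{-|V(F)|}$. So, up to this factor, the conditional expectation is at most the sum over all identifications, including the empty one, of
\[
T(F)=n^{-\chi(F)}d^{-e(F)}e^{\beta_+|S_H\cap V(F)|}.
\]
This quantity is multiplicative over components. A connected $F$ corresponds to a piece of $\Gamma$, which has weight at least $\xi$. Hence
\begin{equation}\label{eq:T}
T(F)\le\eta^{3\chi(F)}N^{-\xi+o(1)}\qquad\text{for connected }F,
\end{equation}
uniformly in $F$. We bound separately the contribution of the components that are paths (possibly single vertices) and that of the other components.

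There are $O(L^3)$ ways to identify one path with another. By~\eqref{eq:scales} and~\eqref{eq:T}, the sum of $T$ over them is at most $N^{-\xi+o(1)}$. So the sum over all collections of paths is at most $\exp(N^{-\xi+o(1)})$, whatever the lengths are.

Now let $F$ be non-empty and have no path component. Each of its components is a cycle or contains a vertex of degree three, so there are boundedly many components. Suppose that $F$ has $b$ vertices of degree three, $\ell$ leaves, $z$ cycle components, and $i$ chains with both ends of degree three. Then $3b=2i+\ell$ and $\chi(F)=b-i$, so $i-\ell=-3\chi(F)$.

Up to boundedly many choices, the identification is determined by the lengths of the $\ell$ pendant chains and by a rotation of each cycle component. This gives $O(L^{\ell+z})$ possibilities. The other $i$ chains and the $z$ cycles consist of whole edges of $\Gamma$ in both subdivisions, and each must have the same length in both. They use disjoint sets of edges, so this happens with probability $O(\eta^{i+z})$. The expected number of identifications with these parameters is therefore at most $\eta^{i-\ell}N^{o(1)}=\eta^{-3\chi(F)}N^{o(1)}$. By~\eqref{eq:T}, their expected contribution is at most $N^{-\xi+o(1)}$. This proves~\eqref{eq:overlap}.
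\end{proof}

By Chebyshev's inequality, w.p.p.\ $X\ge\E X/2$. It remains to exclude shortcuts. Condition on $X_H=1$, on the set $C(S_H,V(H))$, and on the edges that meet it. No $H$-path can visit this set. In particular, an $H$-path of length at least two has no end in $S_H$. Every other pair that is not an edge of $H$ is either known to be absent or unaffected by the conditioning. So the conditional expected number of $H$-paths in $G_{d_+}$ of length at most $(1-\xi)L$ is at most
\[
O(L^2)\sum_{j\le(1-\xi)L}d_+^{\,j}/n\le N^{-\xi+o(1)} .
\]
By Markov's inequality, w.p.p.\ fewer than $\E X/2$ of the copies counted by $X$ have such a path. Any of the remaining copies satisfies (i) and (ii). This proves Theorem~\ref{thm:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for random regular graphs]
Put $L=\log_{\Delta-1}n$, $h=1$ and $\kappa_0=\infty$. By Steps 1 and 2, it suffices to check that the conclusions of Theorems~\ref{thm:upper} and~\ref{thm:lower} hold a.a.s.\ for $G$. We count in the pairing model~\cite[Chapter~9]{JLR}, which produces a simple graph with probability bounded away from zero. There, any $j=O(L)$ given disjoint pairs are present with probability $(1+o(1))(\Delta n)^{-j}$.

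The diameter of $G$ is a.a.s.\ $(1+o(1))L$~\cite{BF}, so (S1) holds with $W=V(G)$. The expected number of copies of a given subdivision $H$ is $O(n^{\chi(H)}(\Delta-1)^{e(H)})$, and there are $L^{O(1)}$ subdivisions to consider. This gives (S2).

For Theorem~\ref{thm:lower} we have $A=\Gamma$. Let $X$ count the copies of the subdivision, where a copy also specifies the points that it uses at each vertex. Then $\E X^2/(\E X)^2$ is at most $(1+o(1))\E[(\Delta n)^{Z}]$, where $Z$ is the number of pairs shared by two independent uniform copies. The two copies agree along a given identification of a subgraph $F$ with probability
\[
(1+o(1))\,n^{-|V(F)|}\prod_{x\in V(F)}\frac{(\Delta-\deg_F(x))!}{\Delta!}.
\]
So each component $F'$ of $F$ contributes a factor $O(n^{-\chi(F')}(\Delta-1)^{-e(F')})\le n^{-\xi+o(1)}$. There are $L^{O(1)}$ connected identifications, and hence $\E X^2=(1+o(1))(\E X)^2$. Given a copy $H$, the expected number of $H$-paths of length $j\le L$ is $O(L^2(\Delta-1)^j/n)$, and we finish as before.
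\end{proof}

\section{Proof of Theorem~\ref{thm:process}}\label{sec:process}

Throughout this section, $t=n^{1/3}$. A cycle of length $\ell$ has hyperbolicity $\ell/4+O(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:process}(i)]
It is known~\cite{Luczak} (see also~\cite[Chapter~5]{JLR}) that a.a.s.\ every component of $G_{1-\eps}$ has at most one cycle. Moreover, the probability that no cycle is longer than $x/\eps$ tends to $e^{-\mu}$, where
\[
\mu=\lim_{n\to\infty}\sum_{\ell>x/\eps}\frac{(1-\eps)^\ell}{2\ell}=\int_x^\infty\frac{e^{-s}}{2s}\,ds .
\]
As long as all components have at most one cycle, $\delta_H$ is the largest hyperbolicity of a cycle. Since cycles never disappear, both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}(ii)]
Fix $\lambda>0$. Let $G=G_{1+\lambda/t}$, and let $M_n(\lambda)$ be the maximum of $\delta_H(G_d)/t$ over $d\le1+\lambda/t$. We first show that $M_n(\lambda)$ converges in distribution. We use three facts about the components of $G$, ordered by decreasing size.
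\begin{itemize}
\item[(a)] For each $m$, the sizes of the first $m$ components divided by $t^2$, together with their cycle ranks, converge jointly in distribution. The limiting sizes are positive~\cite{Aldous}.
\item[(b)] Consider a uniformly random connected graph with $v$ vertices and fixed positive cycle rank. As $v\to\infty$, the topological type of its $2$-core, together with the lengths of its chains divided by $\sqrt v$, converges in distribution. The limiting lengths are positive~\cite{ABG2}.
\item[(c)] For each $\tau>0$, the probability that a component other than the first $m$ has diameter more than $\tau t$ tends to zero as $n\to\infty$ and then $m\to\infty$~\cite{ABG1}.
\end{itemize}

Given their sizes and cycle ranks, the components are independent uniform connected graphs. By (a) and (b), the union of the $2$-cores of the first $m$ components, with lengths divided by $t$, converges in distribution to a finite multigraph with positive edge lengths.

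Run the process backwards from $G$. The edges are deleted in uniformly random order. So the chains are first hit in a size-biased order, whose law depends continuously on their rescaled lengths. By Lemma~\ref{lem:cycle}, a chain that has been hit may be removed entirely without changing $\delta_H$. The hyperbolicity of a metric graph is a continuous function of its edge lengths, and restricting to vertices changes it by $O(1)$ before rescaling. Hence the contribution of the first $m$ components to $M_n(\lambda)$ converges in distribution.

A component with diameter at most $\tau t$ and at least two cycles contains a connected subgraph of minimum degree at least two with $v\le5\tau t$ vertices and $v+1$ edges. For $\tau\le1$, the expected number of such subgraphs is
\[
O\Big(\sum_{v\le5\tau t}v^2(1+\lambda/t)^v/n\Big)=O(\tau^3).
\]
A component with diameter at most $\tau t$ and at most one cycle has no cycle longer than $2\tau t+1$. By (c) and Lemma~\ref{lem:cycle}, the contribution of the remaining components therefore tends to zero in probability as $n\to\infty$ and then $m\to\infty$. So $M_n(\lambda)$ converges in distribution.

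Now let $\omega\to\infty$ slowly. By Theorem~\ref{thm:hyp}, a.a.s.\ $\delta_H(G_d)=O(t\,\omega^{-1}\log\omega)$ throughout the range~\eqref{eq:range}. This range contains $d=\log^2n$, where the graph is a.a.s.\ connected and has diameter $O(\log n)$. From then on the diameter cannot increase. Thus a.a.s.
\begin{equation}\label{eq:tail}
\max_{d\ge1+\omega/t}\delta_H(G_d)=o(t).
\end{equation}
Since $\omega$ is arbitrary, $\max_d\delta_H(G_d)/t-M_n(\lambda)$ tends to zero in probability as $n\to\infty$ and then $\lambda\to\infty$. This proves that $\max_d\delta_H(G_d)/t$ converges in distribution to a finite limit.

By (i) with $\eps=\omega/t$, the maximum is a.a.s.\ at least $t/\omega^2$. As this holds for arbitrarily slow $\omega$, the limit is almost surely positive. By (i) again, a.a.s.\ $\delta_H(G_d)=o(t)$ for all $d\le1-\omega/t$. Together with~\eqref{eq:tail} and the positivity of the limit, this locates the maximizers.
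\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}(iii)]
The main term in Theorem~\ref{thm:hyp} is
\[
f(d)=\frac{\log N}{2}\Big(\frac1{\log d}+\frac1{\log d+2\log(1/d_*)}\Big).
\]
The expression in brackets is decreasing in $d$ and has order $1/\log d$. Let $d\le d'$, and let $\eta',N'$ correspond to $d'$. If $\eta'/\eta\le\log N$, then $\log N'\sim\log N$, and so $f(d')\le(1+o(1))f(d)$. Otherwise
\[
\frac{f(d')}{f(d)}=O\Big(\frac{\eta}{\eta'}\Big(1+\frac{\log(\eta'/\eta)}{\log N}\Big)\Big)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}(iv)]
Let $d=1-1/t$. By a \emph{theta} we mean three internally disjoint paths with common ends, two of them of length between $100t$ and $101t$, and one of length between $t$ and $2t$. Let $\mathcal E$ be the event that $m$ components of $G_d$ have thetas as their $2$-cores, and that at most $2t$ other vertices lie on cycles. We claim that $\Prob(\mathcal E)=\Omega(1)$.

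The expected number of subgraphs $H\subseteq G_d$ that consist of $m$ disjoint thetas is $\Theta(t^{3m}n^{-m})=\Theta(1)$. Condition on one such $H$ being present, and let $v=|V(H)|$. With probability $1-o(1)$ it is induced. Apply Lemma~\ref{lem:bare}(i) with $S=V=V(H)$ and $J=\lceil2vt\rceil$. The error term is $O(1)$, and $\Prob(Y\le J)\ge1/2$ because $\E Y\le vt$. So with probability $\Omega(1)$ the thetas are the $2$-cores of $m$ components. Given these components, the rest is a binomial random graph in which the expected number of vertices on cycles is at most $\sum_{\ell\ge3}d^\ell\le t$. With probability at least $1/2$ there are at most $2t$ of them. Since $H$ is unique on the event $\mathcal E$, the claim follows.

Given $\mathcal E$, run the process backwards. With probability $\Omega(1)$, the first $2m$ edges deleted from $H$ lie, in this order, on the short path of the first theta, on a long path of the first theta, on the short path of the second theta, on a long path of the second theta, and so on.

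Contracting the short path of a theta changes each distance, and the hyperbolicity, by at most $2t$. So by Lemma~\ref{lem:cycle} an intact theta has hyperbolicity at most $101t/4+2t<28t$. After the first deletion from a theta, its $2$-core is a cycle of length at least $200t$, whose hyperbolicity exceeds $49t$. After the second deletion it has no cycle. The other components contribute at most $t/2$ at all times. So these $2m$ deletions produce the required $2m+1$ alternating values.
\end{proof}

\section{Concluding remarks and open questions}

Theorem~\ref{thm:main} reduces the leading term of any extremal problem on the distances between boundedly many vertices of a sparse supercritical random graph to a problem about admissible pairs. It says nothing about lower order terms. In particular, Theorem~\ref{thm:process}(iii) gives monotonicity only up to a factor $1+o(1)$, and not up to the additive constant conjectured in~\cite{MP} above the connectivity threshold. It would be interesting to find the fluctuations of $\delta_H(G_{1+\eps})$ as $\eps\to0$, as was done for the diameter in~\cite{RW}, and to describe explicitly the limit law in Theorem~\ref{thm:process}(ii). Although the process can have many peaks, the function $d\mapsto\E\,\delta_H(G_d)$ may still be asymptotically unimodal in the critical window.

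Curvature sets tell us which configurations occur somewhere in the graph. One may also ask which configurations can be completed from every starting tuple. The weight $w$ resembles the function that governs the zero--one law of Shelah and Spencer~\cite{SS}. Does every invariant built from rescaled distances by continuous functions and alternating maxima and minima converge to a constant that depends only on $\kappa$?

\end{document}
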